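\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{Short proofs of convergence and unique solvability for the\\
three-dimensional shifted Green function at all frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\bfx}{\mathbf{x}}
\newcommand{\tbfx}{\tilde{\mathbf{x}}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\al}{{\boldsymbol{\alpha}}}
\newcommand{\ka}{{\boldsymbol{\kappa}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gper}{\Gamma^{per}}

\begin{document}
\maketitle

\begin{abstract}
This paper gives short proofs of the two theorems of Bruno, Shipman,
Turc and Venakides on scattering by doubly periodic gratings at Wood
frequencies: the lattice sum for their shifted Green function converges
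algebraically, and the associated combined-field integral equation is
uniquely solvable. For solvability, we observe that the finite
difference that defines the Green function can be undone, by a locally
finite geometric series, on any field that vanishes above the grating.
Green's identity then completes the proof, with no auxiliary Green
function and no separate analysis of grazing modes. For convergence, we
sum over concentric squares and apply an elementary exponential-sum
estimate to each side. This argument also gives more. The error bound
$\OO(A^{1/2-\lceil p/2\rceil})$ for truncation at radius $A$, originally
obtained for smooth windows and $p\geq3$ shifts, holds for sharp
truncation as well, for every $p\geq1$, and uniformly in the Bloch
wavevector.

\medskip
\noindent\textbf{Keywords}: diffraction grating, shifted Green function,
Wood anomaly, lattice sum, exponential sum, boundary-integral equations
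\end{abstract}

\section{Introduction}

This work revisits the analysis of the shifted quasi-periodic Green
function, which was introduced in two dimensions by Bruno and
Delourme~\cite{BD} and extended to three by Bruno, Shipman, Turc and
Venakides~\cite{BSTV2}. The latter contribution proves that the lattice
sum for this function converges at every frequency
\cite[Theorem~3.2]{BSTV2} and, as its principal result, that the
resulting integral equation for a smooth sound-soft grating is uniquely
solvable \cite[Theorem~3.3]{BSTV2}. We give simpler proofs of both
theorems. Beyond basic analysis, we take for granted only the Fredholm
alternative, elliptic regularity, and the classical local properties of
layer potentials.

The difficulty that the shifts address is visible in the classical
Green function. Write $\bfx=(\tbfx,z)\in\RR^2\times\RR$, and let
$\vv_1,\vv_2$ be independent horizontal vectors that span a period cell
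$Q$ of area $D$. Put $\vv_{mn}=m\vv_1+n\vv_2$, and let
$\vv_1^*,\vv_2^*$ be the dual basis. Given a wavenumber $k>0$ and a
Bloch wavevector $\al\in\RR^2$, the diffraction orders are indexed by
\[
 \ka\in\Lambda^*=\al+2\pi(\ZZ\vv_1^*+\ZZ\vv_2^*),\qquad
 \gamma_\ka=(k^2-|\ka|^2)^{1/2}\in[0,\infty)\cup i(0,\infty).
\]
Periodization of $G(\bfx)=e^{ik|\bfx|}/(4\pi|\bfx|)$ leads to the
spectral series
\begin{equation}\label{classical}
 G^q(\bfx)=\frac{i}{2D}\sum_{\ka\in\Lambda^*}
 \frac{e^{i\ka\cdot\tbfx+i\gamma_\ka|z|}}{\gamma_\ka}.
\end{equation}
This series has no meaning if the finite set
$U=\{\ka\in\Lambda^*:\gamma_\ka=0\}$ of grazing orders is nonempty. In
that case $k$ is called a Wood frequency, after the anomalies studied by
Wood~\cite{Wood} and Rayleigh~\cite{Rayleigh}. The remedy
of~\cite{BD,BSTV2} is to periodize a $p$-th vertical difference of $G$
instead, and then to add grazing plane waves.

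The differencing places new sources below the grating, where they
obstruct the usual injectivity argument for combined-field
equations~\cite{BW}. The proof in~\cite{BSTV2} therefore builds a second
potential from a non-radiating Green function. It computes the grazing
and non-grazing coefficients of that potential above and below the
grating, continues it analytically down to the surface, subtracts a sum
of grazing waves, and appeals to uniqueness for an impedance problem.
The same method is applied to layered media in~\cite{PSTV}. Other
treatments of Wood frequencies concern different equations. The singular
modes are handled by Woodbury-type formulas in~\cite{BF1,BF2}, while
Matsushima and Isakari~\cite{MI}, in two dimensions, combine the
non-radiating Green function with finitely many additional unknowns.

Our solvability proof begins as the one in~\cite{BSTV2} does: a solution
of the homogeneous equation has a potential $u$ that vanishes above the
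grating, together with all its Rayleigh coefficients. It ends with the
classical energy-flux argument of~\cite{BW}. The new step lies in
between. If $\tau$ denotes the vertical shift, then
$(1+\tau+\tau^2+\cdots)^pu$ is a locally finite sum that has no sources
below the grating. One application of Green's identity shows that all
its modes, grazing or not, are outgoing.

For convergence, \cite{BSTV2} uses a combinatorial analysis of the
$p$-th derivative of $G$, Poisson summation, Bessel-function
asymptotics, and the superalgebraic estimates of the companion
paper~\cite{BSTV1}. We retain from these papers the factorization of $G$
into an exponential and a power series. We replace the rest by a count
of polynomial degrees and van der Corput's second-derivative test. We
have not found this use of the test, or the inversion step above, in the
literature on shifted Green functions.

Section~\ref{prelim} fixes notation. Section~\ref{shifted} constructs
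the Green function and proves the two theorems; the solvability proof in
Section~\ref{solv} uses only the properties \eqref{P1} and~\eqref{P2} of
that function and can be read first. Appendix~\ref{app} supplies proofs
of the two classical lemmas that we need.

\section{Preliminaries}\label{prelim}

The grating $\Gamma$ is the graph $z=f(\tbfx)$ of a smooth function with
periods $\vv_1,\vv_2$. We denote by $\Gper$ its part over $Q$, by
$\partial_n$ the derivative along its upward unit normal, and by
$\Omega^+$ and $\Omega^-$ the open regions above and below it. A
function $u$ is $\al$-quasi-periodic, or simply quasi-periodic, if
$u(\bfx+\vv_{mn})=e^{i\al\cdot\vv_{mn}}u(\bfx)$. Its Fourier
coefficients, and the upward Rayleigh waves, are
\[
 u_\ka(z)=\frac1D\int_Q u(\tbfx,z)e^{-i\ka\cdot\tbfx}\,d\tbfx,
 \qquad e_\ka(\bfx)=e^{i\ka\cdot\tbfx+i\gamma_\ka z}
 \qquad(\ka\in\Lambda^*).
\]
We call $u$ \emph{radiating} if $u=\sum_\ka B_\ka e_\ka$ above some
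horizontal plane. For an incident wave
$u^{inc}=e^{i\al\cdot\tbfx-i\gamma_\al z}$, the sound-soft problem is to
find a quasi-periodic radiating $u$, smooth up to $\Gamma$, such that
\begin{equation}\label{bvp}
 (\Delta+k^2)u=0\ \text{ in }\Omega^+,\qquad u=-u^{inc}\ \text{ on }\Gamma.
\end{equation}

We use Green's identity in the following form. Let $v$ and $w$ solve the
Helmholtz equation in the same region $\Omega^\pm$ and be smooth up to
$\Gamma$, with $v$ quasi-periodic and $w$ $(-\al)$-quasi-periodic. The
field $w\nabla v-v\nabla w$ is periodic and divergence-free. Hence, for
any plane $z=h$ in that region,
\begin{equation}\label{green}
 W(w,v):=\int_{\Gper}(w\,\partial_nv-v\,\partial_nw)\,ds
 =\int_Q(w\,\partial_zv-v\,\partial_zw)\big|_{z=h}\,d\tbfx .
\end{equation}

\section{The shifted Green function and its integral equation}\label{shifted}

Fix $d>0$ and put $(\tau u)(\tbfx,z)=u(\tbfx,z+d)$. The shifted Green
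function of order $p$ and its periodization are
\begin{align}
 \tilde G_p(\bfx)&=(1-\tau)^pG(\bfx)
   =\sum_{q=0}^p(-1)^q\binom pq G(\tbfx,z+qd),\notag\\
 \tilde G^q_p(\bfx)&=\sum_{M=0}^\infty\ \sum_{\max(|m|,|n|)=M}T_{mn}(\bfx),
 \qquad T_{mn}(\bfx)=e^{-i\al\cdot\vv_{mn}}\,\tilde G_p(\bfx+\vv_{mn}).
 \label{lattice}
\end{align}
We also write
$\delta_\al(\bfx)=\sum_{m,n}e^{i\al\cdot\vv_{mn}}\delta(\bfx-\vv_{mn})$.

\subsection{Convergence of the lattice sum at all frequencies}

Throughout this subsection $p\geq1$ and $\sigma=\lceil p/2\rceil$.

\begin{Lemma}\label{decay}
Let $z\in\RR$ and $k\in\mathbb C$ range over bounded sets. For large
$\rho=|\tbfx|$ we have, uniformly in $z$ and $k$,
\[
 \tilde G_p(\tbfx,z)=e^{ik\rho}a(\rho),\qquad
 a(\rho)=\OO(\rho^{-\sigma-1}),\qquad a'(\rho)=\OO(\rho^{-\sigma-2}).
\]
\end{Lemma}

\begin{proof}
With $s=1/\rho$ we have
\[
 G(\tbfx,z)=e^{ik\rho}\,s\,F(s,sz^2),\qquad
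 F(s,t)=\frac{1}{4\pi\sqrt{1+st}}\exp\Big(\frac{ikt}{1+\sqrt{1+st}}\Big).
\]
Since $F$ is analytic at the origin, the coefficient of $s^j$ in
$F(s,sz^2)$ is a polynomial in $z$ of degree at most $2j$. It is
annihilated by $(1-\tau)^p$ if $2j<p$, that is, if $j<\sigma$. Thus
$a=s^{\sigma+1}H(s,z,k)$ with $H$ jointly analytic for $|s|(|z|+pd)<1$,
and both bounds follow.
\end{proof}

\begin{Theorem}[Algebraic convergence]\label{conv}
Let $\chi$ be a real function of bounded variation on $[0,\infty)$ that
equals $1$ near $0$ and has bounded support, and set
\[
 G^{p,A}(\bfx)=\sum_{|\vv_{mn}|\leq A}T_{mn}(\bfx),\qquad
 \hat G^{p,A}(\bfx)=\sum_{m,n\in\ZZ}
 \chi\Big(\frac{|\tbfx+\vv_{mn}|}{A}\Big)T_{mn}(\bfx).
\]
For all $p\geq1$, $k>0$ and $\al\in\RR^2$, the series~\eqref{lattice}
converges away from the poles of its terms, and for large $A$
\begin{equation}\label{rate}
 \big|G^{p,A}(\bfx)-\tilde G^q_p(\bfx)\big|
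 +\big|\hat G^{p,A}(\bfx)-\tilde G^q_p(\bfx)\big|
 \leq\frac{C}{A^{\lceil p/2\rceil-1/2}}\,.
\end{equation}
The estimate is uniform for $\al\in\RR^2$, for $\bfx$ in bounded sets,
and for $k$ in compact subsets of $(0,\infty)$. The limit is
quasi-periodic, it satisfies
$(\Delta+k^2)\tilde G^q_p=-(1-\tau)^p\delta_\al$, and it is radiating:
\begin{equation}\label{spectral}
 \tilde G^q_p=\frac{i}{2D}\sum_{\ka\in\Lambda^*}
 \frac{(1-e^{i\gamma_\ka d})^p}{\gamma_\ka}\,e_\ka\qquad(z>0),
\end{equation}
where the quotient is extended continuously to $\gamma_\ka=0$.
\end{Theorem}

\begin{proof}
For a finite sequence put $\|w\|=\max|w_n|+\sum|w_{n+1}-w_n|$. This norm
is submultiplicative under termwise products. Consider a side $m=\pm M$,
$|n|\leq M$ of the $M$-th square in~\eqref{lattice}, with $M$ large; the
other two sides are treated by exchanging the roles of $m$ and $n$. By
Lemma~\ref{decay},
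\[
 T_{mn}=a(\rho(n))\,e^{i\theta(n)},\qquad
 \rho(t)=|\tbfx+m\vv_1+t\vv_2|,\qquad
 \theta(t)=k\rho(t)-\al\cdot(m\vv_1+t\vv_2).
\]
For $|t|\leq M$ we have $\rho(t)\asymp M$ and $|\rho'(t)|\leq|\vv_2|$,
so the sequence $a(\rho(n))$ has norm $\OO(M^{-\sigma-1})$. Moreover,
\[
 \theta''(t)=\frac{k\,|(\tbfx+m\vv_1)\times\vv_2|^2}{\rho(t)^3}
 =\frac{k\,(DM+\OO(1))^2}{\rho(t)^3}\asymp\frac1M .
\]
Van der Corput's estimate (Lemma~\ref{vdc}) therefore gives, for any
weights $w_n$,
\begin{equation}\label{side}
 \Big|\sum_{|n|\leq M}w_nT_{mn}\Big|\leq C\,\|w\|\,M^{-\sigma-1/2}.
\end{equation}

Since $\sigma\geq1$, the choice $w=1$ shows that \eqref{lattice}
converges. The two errors in~\eqref{rate} correspond to the weights
$\mathbf 1_{\{|\vv_{mn}|>A\}}$ and $1-\chi(|\tbfx+\vv_{mn}|/A)$. On each
side these have norms bounded independently of $M$ and $A$, because
distance from a point has at most two intervals of monotonicity along a
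line. They vanish for $M<cA$, with some $c>0$. Summing \eqref{side} over
$M\geq cA$ proves~\eqref{rate}. The limit is quasi-periodic because each
$\hat G^{p,A}$ is. The differential equation follows from
$(\Delta+k^2)G=-\delta$ by termwise differentiation in the sense of
distributions.

To obtain~\eqref{spectral} we use limiting absorption. Replace $k$ by
$k+i\varepsilon$, $0\leq\varepsilon\leq1$. The bounds on $a$ persist,
and the extra factor $e^{-\varepsilon\rho(n)}$ is a weight of norm at
most $3$. By~\eqref{side}, the series~\eqref{lattice} converges
uniformly in $\varepsilon$. For $\varepsilon>0$ the function $G$ decays
exponentially. Its Fourier transform in $\tbfx$, evaluated at $\ka$, is
then the integrable solution $ie^{i\gamma|z|}/(2\gamma)$ of
$g''+\gamma^2g=-\delta$, where $\gamma^2=(k+i\varepsilon)^2-|\ka|^2$ and
$\operatorname{Im}\gamma>0$. Hence, for $z>0$, the $\ka$-th Fourier
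coefficient of~\eqref{lattice} is
\[
 \frac1D\int_{\RR^2}\tilde G_p(\tbfx,z)e^{-i\ka\cdot\tbfx}\,d\tbfx
 =\frac{i}{2D}\,\frac{(1-e^{i\gamma d})^p}{\gamma}\,e^{i\gamma z}.
\]
As $\varepsilon\to0$ we have $\gamma\to\gamma_\ka$, and \eqref{spectral}
follows.
\end{proof}

This contains \cite[Theorem~3.2]{BSTV2}, in which $p\geq3$, $\chi$ is
smooth, and the exponent for $G^{p,A}$ is $\lceil p/2\rceil-1$. (The
constants obtained there also depend on a bound for $z$.) The negative
values of $k$ admitted there are covered by complex conjugation, which
changes $(k,\al)$ into $(-k,-\al)$.

\subsection{Completion of the Green function by grazing modes}

For $p\geq2$ the grazing orders are absent from~\eqref{spectral}.
Following~\cite{BD,BSTV2}, choose nonzero complex numbers $b_\ka$ for
$\ka\in U$ and define
\begin{equation}\label{complete}
 G^q_p=\tilde G^q_p+\frac{i}{2D}\sum_{\ka\in U}b_\ka e_\ka .
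\end{equation}
This function is quasi-periodic, and
\begin{align}
 (\Delta+k^2)G^q_p&=-(1-\tau)^p\delta_\al&&\text{in }\RR^3,\label{P1}\\
 G^q_p&=\sum_{\ka\in\Lambda^*}\beta_\ka e_\ka&&\text{for }z>0,\label{P2}
\end{align}
with
\begin{equation}\label{beta}
 \beta_\ka=\frac{i}{2D}\,\frac{(1-e^{i\gamma_\ka d})^p}{\gamma_\ka}
 \quad(\ka\notin U),\qquad
 \beta_\ka=\frac{i}{2D}\,b_\ka\quad(\ka\in U).
\end{equation}

The solvability theorem of~\cite{BSTV2} is stated for all $p\geq0$ and
is proved from the expansion \eqref{P2}--\eqref{beta}, although at Wood
frequencies that expansion is derived only for $p\geq2$. To cover the
whole range, we define $G^q_0$ and $G^q_1$ so that
\eqref{P1}--\eqref{beta} remain true. For $p=1$ the quotient
in~\eqref{spectral} equals $-id$ on $U$, so we use $b_\ka+id$ in place
of $b_\ka$ in~\eqref{complete}. For $p=0$ we take $\tilde G^q_0$ to be
the series~\eqref{classical}, with each undefined term replaced by
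$D^{-1}\min(z,0)\,e^{i\ka\cdot\tbfx}$. Every Fourier coefficient then
solves $g''+\gamma_\ka^2g=-\delta/D$, which is~\eqref{P1}. Neither
convention has any effect away from Wood frequencies.

\subsection{Unique solvability at and around Wood frequencies}\label{solv}

Let $\xi,\eta$ be nonzero real numbers. For $\phi\in L^2(\Gper)$,
extended quasi-periodically to $\Gamma$, consider the combined potential
\begin{equation}\label{potential}
 u(\bfx)=\int_{\Gper}\Big(i\eta\,G^q_p(\bfx-\bfx')
 +\xi\,\frac{\partial G^q_p(\bfx-\bfx')}{\partial n(\bfx')}\Big)
 \phi(\bfx')\,ds(\bfx'),
\end{equation}
and let $K\phi$ denote the same integral evaluated at $\bfx\in\Gamma$.
The integral equation of~\cite{BSTV2} is
\begin{equation}\label{bie}
 \tfrac12\xi\phi+K\phi=g\quad\text{on }\Gper,
\end{equation}
with $g=-u^{inc}$.

By~\eqref{P1}, $G^q_p-G$ is smooth near the origin. The shifted poles
contribute singularities to $u$ only on the graphs $z=f-qd$,
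$1\leq q\leq p$, which lie at a positive distance below $\Gamma$. The
following classical facts about layer potentials on smooth surfaces
therefore apply (\cite[Chs.~3--4]{Nedelec}, \cite[Chs.~6--7]{McLean}).
The operator $K$ maps the quasi-periodic Sobolev space $H^s$ boundedly
into $H^{s+1}$ for $s\geq0$. In particular it is compact on $L^2$, and
solutions of~\eqref{bie} are smooth when $g$ is. For smooth $\phi$, the
potential is smooth up to $\Gamma$ from above ($+$) and from below
($-$), and
\begin{equation}\label{jumps}
 u^+=\tfrac12\xi\phi+K\phi,\qquad u^+-u^-=\xi\phi,\qquad
 \partial_nu^+-\partial_nu^-=-i\eta\phi .
\end{equation}

The potential inherits the two properties of its kernel. It is the
convolution of $G^q_p$ with a distribution supported on the closure of
$\Gper$, so \eqref{P1} gives
\begin{equation}\label{source}
 (\Delta+k^2)u=-(1-\tau)^p\mu\quad\text{in }\RR^3
\end{equation}
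for a distribution $\mu$ supported on $\Gamma$. Also
$e_\ka(\bfx-\bfx')=e_\ka(\bfx)e_\ka^{-1}(\bfx')$, where
$e_\ka^{-1}=1/e_\ka$, so \eqref{P2} gives
\begin{equation}\label{moments}
 u=\sum_{\ka\in\Lambda^*}\beta_\ka c_\ka e_\ka\quad(z>\max f),\qquad
 c_\ka=\int_{\Gper}\big(i\eta\,e_\ka^{-1}+\xi\,\partial_ne_\ka^{-1}\big)\phi\,ds .
\end{equation}
The termwise operations are legitimate because \eqref{P2} is the Fourier
series of a function that is smooth for $z>0$.

\begin{Theorem}[Unique solvability]\label{main}
Let $p\geq0$, $k>0$ and $\al\in\RR^2$ be arbitrary, Wood configurations
included. Suppose that $\eta/\xi<0$ and that
\begin{equation}\label{shiftcond}
 e^{i\gamma_\ka d}\neq1\quad\text{for all }\ka\in\Lambda^*\setminus U .
\end{equation}
Then \eqref{bie} has exactly one solution $\phi\in L^2(\Gper)$ for each
$g\in L^2(\Gper)$. For $g=-u^{inc}$, the potential~\eqref{potential} is
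the unique solution of the scattering problem~\eqref{bvp}.
\end{Theorem}

\begin{proof}
The second assertion follows from the first, together with
\eqref{jumps}--\eqref{moments} and uniqueness for the Dirichlet problem
(Lemma~\ref{dirichlet}). By the Fredholm alternative, it remains to show
that a solution $\phi$ of~\eqref{bie} with $g=0$ vanishes. Such a $\phi$
is smooth, and its potential $u$ is zero in $\Omega^+$ by
Lemma~\ref{dirichlet}. No $\beta_\ka$ is zero, so every $c_\ka$
in~\eqref{moments} is zero.

On distributions that vanish in $\Omega^+$, the operator $1-\tau$ has
the inverse $1+\tau+\tau^2+\cdots$, since only finitely many terms of
this series contribute on any bounded set. The inverse commutes with
$\Delta$ and preserves quasi-periodicity. Set
\[
 v=(1+\tau+\tau^2+\cdots)^p\,u .
\]
By~\eqref{source}, $(\Delta+k^2)v=-\mu$, so $v$ solves the Helmholtz
equation throughout $\Omega^-$. In the region $z>f-d$ all the terms
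$\tau^ju$ with $j\geq1$ vanish, so $v=u$ there. By~\eqref{jumps}, the
traces of $v$ on $\Gamma$ from below are
\begin{equation}\label{cauchy}
 v=-\xi\phi,\qquad\partial_nv=i\eta\phi .
\end{equation}

Now apply Green's identity~\eqref{green} in $\Omega^-$, with $h<\min f$.
The choice $w=e_\ka^{-1}$ gives, by~\eqref{cauchy},
\[
 0=c_\ka=W(e_\ka^{-1},v)
 =De^{-i\gamma_\ka h}\big(v_\ka'(h)+i\gamma_\ka v_\ka(h)\big).
\]
Thus $v_\ka'(h)=-i\gamma_\ka v_\ka(h)$ for every $\ka$. The choice
$w=\bar v$ then gives, by \eqref{cauchy} and Parseval's identity,
\[
 \xi\eta\int_{\Gper}|\phi|^2\,ds=\frac i2\,W(\bar v,v)
 =D\sum_{\ka\in\Lambda^*}(\operatorname{Re}\gamma_\ka)\,|v_\ka(h)|^2\geq0 .
\]
Since $\xi\eta<0$, we conclude that $\phi=0$.
\end{proof}

In~\cite{BSTV2} the condition~\eqref{shiftcond} is printed for all
$\ka$. It cannot hold on $U$, and it is used there only off $U$.

The proof applies to any quasi-periodic kernel that satisfies \eqref{P1}
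and~\eqref{P2} with all $\beta_\ka\neq0$. One may, for example, also add
nearly grazing waves to the kernel, as is done in two dimensions
in~\cite{BM}. The condition $\beta_\ka\neq0$ is necessary as well. Indeed,
a solution of~\eqref{bie} with $g=e_\ka|_\Gamma$ has potential $u=e_\ka$
in $\Omega^+$ by Lemma~\ref{dirichlet}, which contradicts
\eqref{moments} if $\beta_\ka=0$.

\appendix
\section{Appendix: Two classical lemmas}\label{app}

The first lemma is a case of van der Corput's second-derivative test,
with its standard proof through the Kusmin--Landau argument
\cite[Ch.~2]{GK}. Recall that $\|w\|=\max|w_n|+\sum|w_{n+1}-w_n|$.

\begin{Lemma}\label{vdc}
Let $M\geq1$, and let $\theta$ be a real $C^2$ function on $[-M,M]$ with
$0<c_1/M\leq\theta''\leq c_2/M$. For any set $I$ of consecutive integers
in $[-M,M]$ and any complex sequence $(w_n)_{n\in I}$,
\[
 \Big|\sum_{n\in I}w_ne^{i\theta(n)}\Big|\leq C(c_1,c_2)\,\|w\|\sqrt M .
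\]
\end{Lemma}

\begin{proof}
By partial summation it suffices to treat $w=1$. Discard the last index
of $I$, and for the others put $\lambda_n=\theta(n+1)-\theta(n)$. These
numbers increase in steps between $c_1/M$ and $c_2/M$, so they lie in an
interval of length $2c_2$. Only $\OO(\sqrt M)$ of them are within
$M^{-1/2}$ of $2\pi\ZZ$, and we bound each corresponding term by $1$.
The remaining indices form $\OO(1)$ blocks of consecutive integers, on
each of which $\lambda_n$ stays between two adjacent multiples of
$2\pi$. On such a block,
\[
 e^{i\theta(n)}=y_n\big(e^{i\theta(n+1)}-e^{i\theta(n)}\big),\qquad
 y_n=\frac1{e^{i\lambda_n}-1}=-\frac12-\frac i2\cot\frac{\lambda_n}2 .
\]
The cotangents are monotone in $n$ and are $\OO(\sqrt M)$. Partial
summation therefore bounds the sum over the block by
$2\|y\|=\OO(\sqrt M)$.
\end{proof}

The second lemma is the uniqueness theorem for sound-soft
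graphs~\cite{Petit,Kirsch}, which is quoted in~\cite{BSTV2}. The proof
is the usual Rellich argument, expressed through~\eqref{green}.

\begin{Lemma}\label{dirichlet}
Let $u$ be a quasi-periodic radiating solution of the Helmholtz equation
in $\Omega^+$ that is smooth up to $\Gamma$ and zero on $\Gamma$. Then
$u=0$ in $\Omega^+$.
\end{Lemma}

\begin{proof}
Let $w$ be any quasi-periodic radiating solution that is smooth up to
$\Gamma$, and let $B_\ka$ and $C_\ka$ be the Rayleigh coefficients of
$u$ and $w$. For large $h$, \eqref{green} reads
\[
 \int_{\Gper}\bar w\,\partial_nu\,ds
 =2iD\sum_{\gamma_\ka>0}\gamma_\ka\,\overline{C_\ka}\,B_\ka .
\]
Taking $w=u$ shows that $B_\ka=0$ whenever $\gamma_\ka>0$, so the
right-hand side vanishes for every $w$. Now take $w=\partial_zu$. On
$\Gamma$ this equals $n_z\partial_nu$, where $n_z>0$ is the vertical
component of the normal. Hence $\partial_nu=0$ on $\Gamma$, and the
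extension of $u$ by zero is a weak solution of the Helmholtz equation in
$\RR^3$. Each of its Fourier coefficients solves
$u_\ka''+\gamma_\ka^2u_\ka=0$ on $\RR$ and vanishes for $z<\min f$, so
it vanishes identically.
\end{proof}

\end{document}
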